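\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{{\mathcal K}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{When dense chaos implies Li-Yorke chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous map of a compact metric space $X$ is densely chaotic if its
Li-Yorke pairs are dense in $X\times X$. In 2005 Ruette raised the
question whether such a map must have an uncountable scrambled set. We show
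that the answer is negative: every compact connected manifold of dimension at
least $2$ carries a $C^\infty$ flow whose time-one map is densely chaotic and
has no scrambled set with three points. We also determine all the Peano
continua on which the answer is positive. Let $S$ be the set of points of a
Peano continuum $X$ that have no neighbourhood which is a finite tree.
Dense chaos implies Li-Yorke chaos on $X$ if and only if $S$ is totally
disconnected and no dendrite in $X$ has infinitely many endpoints in $S$.
\end{abstract}

\section{Introduction}

We consider continuous maps $f\colon X\to X$, where $(X,d)$ is a compact
metric space. Let us fix some notation. A set $A$ is \emph{invariant} if
$f(A)\subset A$. The topological entropy of $f$ is $h(f)$, the
$\omega$-limit set of $x$ is $\omega(x)$, and $B(x,r)$ is an open ball. A
family of sets is \emph{null} if, for every $\eps>0$, only finitely many of
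them have diameter greater than $\eps$.

A \emph{Peano continuum} is a compact, connected, locally connected metric
space with more than one point. A \emph{dendrite} is a Peano continuum that
contains no circle, and a \emph{tree} is a dendrite with finitely many
endpoints. In a dendrite, $[a,b]$ is the arc from $a$ to $b$. A \emph{star}
with centre $p$ is the union of $\{p\}$ and of finitely many arcs, its
\emph{arms}, which end at $p$ and are otherwise disjoint.

\medskip
The following notions go back to Li and Yorke \cite{LY}.

\begin{definition}
A pair $(x,y)$ is \emph{proximal} if
$\liminf_{n\to+\infty}d(f^n(x),f^n(y))=0$, and \emph{asymptotic} if
$\lim_{n\to+\infty}d(f^n(x),f^n(y))=0$. It is a \emph{Li-Yorke pair} if it is
proximal and not asymptotic. A set is \emph{scrambled} if any two distinct
points in it form a Li-Yorke pair. The map $f$ is \emph{Li-Yorke chaotic} if
it has an uncountable scrambled set.
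\end{definition}

Lasota (see \cite{Pio}) and Snoha \cite{Sno,Sno2} proposed to measure chaos by
the size of the set of Li-Yorke pairs instead.

\begin{definition}
The map $f$ is \emph{generically chaotic} if the set of Li-Yorke pairs is
residual in $X^2$, and \emph{densely chaotic} if this set is dense in $X^2$.
\end{definition}

Generic chaos implies Li-Yorke chaos, by Mycielski's theorem. Dense chaos is
strictly weaker than generic chaos, already on the interval \cite{Sno}.
Ruette \cite{Rue} showed that a densely chaotic interval map nevertheless has
entropy at least $\frac{\log 2}{2}$, and she left open the question whether
\emph{dense chaos implies Li-Yorke chaos} on general spaces. The answer is
positive on graphs because of the next theorem, which Kuchta and Sm\'{\i}tal
\cite{KuS} had proved for the interval.

\begin{theorem}[Ruette-Snoha \cite{RS}]\label{theo:RS}
A map of a finite graph that has a Li-Yorke pair has a scrambled Cantor set.
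\end{theorem}

On other spaces a single Li-Yorke pair is not enough; see the examples listed
in \cite{RS}, and \cite{Drw} for dendrites. Hant\'akov\'a \cite{Han} showed,
with an infinite dimensional example, that Li-Yorke sensitivity is not enough
either. This property asks for Li-Yorke pairs near every point of the diagonal,
whereas dense chaos asks for them near every point of $X^2$.

\medskip
In this article we answer Ruette's question. The answer is negative, even for
smooth invertible systems. Theorem~\ref{theo:smooth} gives, on every compact
connected manifold of dimension at least $2$, a densely chaotic $C^\infty$
diffeomorphism whose scrambled sets have at most two points. Both bounds are
optimal, the first one by Theorem~\ref{theo:RS}.

It remains to understand on which spaces the implication holds. We settle this
for all Peano continua, in terms of the following set.

\begin{definition}
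A point of a Peano continuum $X$ is \emph{singular} if none of its
neighbourhoods is a tree. The closed set of singular points is denoted by
$S(X)$, or simply by $S$.
\end{definition}

Finite graphs are the case $S=\emptyset$. Our main result,
Theorem~\ref{theo:main}, states that \emph{dense chaos implies Li-Yorke chaos
on $X$ if and only if $S$ is totally disconnected and no dendrite in $X$ has
infinitely many endpoints in $S$}. For a dendrite $X$, this means that $S$ is
totally disconnected and lies in a tree (Corollary~\ref{cor:dendrite}).
Example~\ref{ex:spaces} shows that the position of $S$ in $X$ matters, and not
only its topology. Snoha, \v Spitalsk\'y and Tak\'acs \cite{SST} obtained a
classification of dendrites for another problem, namely whether generic chaos
implies generic $\eps$-chaos. The Riemann dendrite, an arc with a dense set of
teeth, is an obstruction in their problem as well as in ours.

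\medskip
Section~\ref{sec:preliminary} gathers the tools. Theorem~\ref{theo:main} is
stated in Section~\ref{sec:positive}, where we prove that its condition is
sufficient. Necessity is proved in Section~\ref{sec:negative}. The smooth
examples are in Section~\ref{sec:smooth}, which can be read independently.

\section{Preliminary results}\label{sec:preliminary}

We rely on three known theorems.

\begin{theorem}[Mycielski \cite{Myc}]\label{theo:Myc}
Let $E$ be a non empty Polish space without isolated points and let
$R\subset E^2$ be residual. There is a Cantor set $C\subset E$ such that
$(x,y)\in R$ for all distinct $x,y\in C$.
\end{theorem}

\begin{theorem}[Blanchard-Glasner-Kolyada-Maass \cite{BGKM}]\label{theo:BGKM}
If $h(f)>0$, then $f$ has a scrambled Cantor set.
\end{theorem}

\begin{theorem}[Li-Ye \cite{LiYe}]\label{theo:LiYe}
A tree map has zero entropy if and only if the $\omega$-limit set of every
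chain recurrent point which is not periodic contains no periodic point.
\end{theorem}

The proximal pairs form a $G_\delta$-set, which is therefore residual when $f$
is densely chaotic. We use the following properties of a set
$\Omega=\omega(x)$ (see \cite[Chapters IV, V]{BCop}). Every point of $\Omega$
is chain recurrent for $f|_\Omega$. No proper non empty clopen subset of
$\Omega$ is invariant. If $\Omega$ is infinite, its isolated points are not
periodic. If $\Omega$ is finite, $x$ is asymptotic to a periodic point. In
particular, in every Li-Yorke pair one of the two points has an infinite
$\omega$-limit set.

We also use standard facts about continua \cite{Kur,Nad}. In a Peano continuum,
connected open sets are arcwise connected, close points are joined by small
arcs, and every point has arbitrarily small neighbourhoods that are continua. A
continuum which is not locally connected contains a non degenerate subcontinuum
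with empty interior. Dendrites are absolute retracts, and their connected
subsets are arcwise connected.

\begin{lemma}\label{lem:horseshoe}
Let $A_0,A_1$ be disjoint closed sets, and let $\CK_i$ be a non empty family of
non empty subsets of $A_i$. Suppose that there are $n_0,n_1\geq 1$ such that,
for $i=0,1$ and all $K\in\CK_i$, the set $f^{n_i}(K)$ contains a member of
$\CK_0$ and a member of $\CK_1$. Then $h(f)>0$.
\end{lemma}

\begin{proof}
By induction, $n_i$ may be replaced by any positive multiple, hence by
$n=n_0n_1$. For every word $i_0\ldots i_m$ in $\{0,1\}$ there is thus a point
$x$ with $f^{jn}(x)\in A_{i_j}$ for $0\leq j\leq m$. So
$h(f)\geq \frac{\log 2}{n}$.
\end{proof}

Dendrites will be built inside a Peano continuum $X$ by the following
\emph{growing procedure} at a point $q$. Start from an arc $L_0$ that ends at
$q$. At step $i\geq 1$, take a point $t_i$ outside the tree
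$T_{i-1}=L_0\cup\dots\cup L_{i-1}$ and an arc $\alpha_i$ from $t_i$ to $q$.
Let $L_i$ be the part of $\alpha_i$ between $t_i$ and its first point in
$T_{i-1}$. We require that $\diam\alpha_i<1/i$, and that $\alpha_i$ misses
$t_1,\ldots,t_{i-1}$ and every earlier $L_j$ that does not contain $q$. Any
sufficiently small $\alpha_i$ meets these requirements.

The arcs $L_i$ that contain $q$ meet only at $q$. The other ones are pairwise
disjoint, and each is attached by one end to an arc of the first kind. Since
the $L_i$ converge to $q$, their union is a dendrite. The points $t_i$ are
endpoints of it, and its branch points accumulate only at $q$.

\begin{lemma}\label{lem:star}
Let $X$ be a Peano continuum in which no dendrite has infinitely many endpoints
in $S$, and let $p\in X$. There are an open neighbourhood $W$ of $p$ and a star
$T$ with centre $p$ such that the set $S_p=(S\cap W)\cup\{p\}$ lies in $T$ and
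has the following property. If a continuum $K\subset W$ contains two points
$a,b\in S_p$, then it contains $[a,b]\cap S_p$, where $[a,b]$ is the arc in $T$.
\end{lemma}

\begin{proof}
Some tree contains $p$ and all the singular points close to $p$, since
otherwise the growing procedure at $p$ could be run with $t_i\in S$. Take a
small star neighbourhood of $p$ in this tree, and delete the arms along which
$S$ does not accumulate at $p$. The remaining star $T$ still contains all the
singular points close to $p$. Order each arm so that $p$ is its least point. We
claim that, for each arm $A$, there is $\eta>0$ such that
\begin{equation}\label{eq:bridge}
\text{if $s\in S\cap A$ and $s\neq p$, no arc in $B(p,\eta)\setminus\{s\}$
joins $p$ to a point $w\in A$ with $w>s$.}
\end{equation}
Suppose not. Passing to subarcs, we find points $s_i\in S\cap A$ and arcs
$\beta_i$ converging to $p$, such that $\beta_i$ meets $A$ only at its
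endpoints $w_i',w_i$, and $w_i'<s_i<w_i$. Passing to a subsequence, we may
assume that $w_{i+1}<s_i$, and that $w_{i+1}<w_i'$ whenever $w_i'\neq p$. Start
from $s_i$ and move along $A$ towards $p$, but on reaching a point $w_j$ follow
$\beta_j$ to $w_j'$. This path reaches $p$ or tends to $p$, and it avoids
$s_j$ for all $j\neq i$. So there are arcs $\alpha_i$ from $s_i$ to $p$ such
that $\diam\alpha_i\to0$ and $s_j\notin\alpha_i$ for $j\neq i$. The growing
procedure, run with a subsequence of these arcs, gives a dendrite with
infinitely many endpoints in $S$. This contradiction proves the claim.

Take one $\eta$ for all arms and shorten the arms so that $T\subset B(p,\eta)$.
Choose $W\subset B(p,\eta)$ with $S\cap W\subset T$. Let $K,a,b$ be as in the
statement and let $s\in[a,b]\cap S_p$, $s\neq a,b$. First suppose that
$s\neq p$. Exchanging $a$ and $b$ if necessary, $a$ lies beyond $s$ on the arm
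of $s$, and $s\notin[p,b]$. If $s\notin K$, the connected set $K\cup[p,b]$ lies
in the open set $B(p,\eta)\setminus\{s\}$. This open set then contains an arc
from $a$ to $p$, contrary to \eqref{eq:bridge}. Thus $s\in K$. If $s=p$, then
$K$ contains the singular points of $(p,a)\cap W$ by the first case. They
accumulate at $p$, so $p\in K$.
\end{proof}

An arc is \emph{free} if it becomes an open subset of $X$ when its endpoints
are removed. A connected set that contains a point $y$ of a free arc $[a,b]$,
and a point outside this arc, contains $[a,y]$ or $[y,b]$. A non singular point
has a neighbourhood which is a star whose arms are free arcs.

\begin{lemma}\label{lem:free}
Let $X$ be a Peano continuum such that $S$ is totally disconnected.
\begin{enumerate}
\item Every non degenerate subcontinuum of $X$ contains a free arc, and is a
Peano continuum.
\item If $(K_n)$ is a sequence of subcontinua with $\inf_n\diam K_n>0$, then
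some free arc is contained in $K_n$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A non degenerate subcontinuum contains a non singular point, hence a free
arc. So no non degenerate subcontinuum has empty interior, which gives local
connectedness.

(ii) A subsequence of $(K_n)$ converges in the Hausdorff metric to a non
degenerate continuum. This limit contains a free arc $I$ with
$\diam I<\inf_n\diam K_n$. Cut $I$ into three subarcs. Far along the
subsequence, $K_n$ meets the middle subarc and is not contained in $I$. Hence
it contains one of the two other subarcs.
\end{proof}

\section{Spaces on which dense chaos implies Li-Yorke chaos}\label{sec:positive}

\begin{theorem}\label{theo:main}
For a Peano continuum $X$ the following conditions are equivalent:
\begin{enumerate}
\item every densely chaotic map $f\colon X\to X$ is Li-Yorke chaotic,
\item every densely chaotic map $f\colon X\to X$ has a scrambled Cantor set,
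\item $S(X)$ is totally disconnected, and no dendrite in $X$ has infinitely
many endpoints in $S(X)$.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (i). In this section we show that (iii) implies (ii). We
argue by contradiction, so in the next three lemmas \emph{$X$ satisfies
{\rm(iii)}, and $f$ is densely chaotic and has no scrambled Cantor set}. Note
that $h(f)=0$ by Theorem~\ref{theo:BGKM}.

The first lemma provides small invariant continua. They play the role of the
shrinking invariant intervals of \cite{Rue}.

\begin{lemma}\label{lem:p}
There is a fixed point $p$ with the following properties.
\begin{enumerate}
\item For every neighbourhood $N$ of $p$ and every $\delta>0$ there is $n_0$
such that $f^n(K)\cap N\neq\emptyset$ for all $n\geq n_0$ and all continua $K$
with $\diam K\geq\delta$.
\item Every neighbourhood of $p$ contains an invariant continuum $Z$ such that
$Z$ contains $p$ and an infinite $\omega$-limit set.
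\end{enumerate}
\end{lemma}

\begin{proof}
Every free arc $I$ contains a Li-Yorke pair, so $\diam f^n(I)$ does not tend to
$0$. By Lemma~\ref{lem:free}(ii),
\begin{equation}\label{eq:overlap}
\text{some free arc is contained in $f^n(I)$ for infinitely many $n$.}
\end{equation}
Moreover $f(I)$ is non degenerate, so it has non empty interior. Since every
non empty open set contains a free arc, preimages of meagre sets are meagre.

Let $[x]$ be the set of points asymptotic to $x$. It is a Borel set and
$[x]=f^{-1}([f(x)])$. Let $U$ be a non empty open set. The asymptotic pairs are
not meagre in $U^2$, since otherwise the Li-Yorke pairs would be residual in
$U^2$ and Theorem~\ref{theo:Myc} would apply. By the Kuratowski-Ulam theorem,
some class $[x]$ is residual in a free arc $I\subset U$. Take $n<m$ and a free
arc $I'\subset f^n(I)\cap f^m(I)$. If $[f^n(x)]$ were meagre in a non empty
open set $O\subset I'$, then $[x]$ would be meagre in $I\cap f^{-n}(O)$, which
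is non empty and open in $I$. So $[f^n(x)]$ is residual in $I'$, and likewise
$[f^m(x)]$. These two classes are therefore equal.

Put $k=m-n$. Then $d(f^{jk}(x),f^{(j+1)k}(x))\to 0$, so the $\omega$-limit set
of $x$ under $f^k$ is a continuum of fixed points of $f^k$. It contains no
Li-Yorke pair, hence no free arc, so it is a single point. We have shown that,
for every $U$, the class of some periodic point is non meagre in $U$.

If $q,q'$ are periodic points with non meagre classes, then $[q]\times[q']$
contains a proximal pair. So $(q,q')$ is proximal, and $q=q'$. Thus there is
only one such point $p$. The class $[f(p)]$ is non meagre too, so $f(p)=p$.
Finally $[p]$ is non meagre in every non empty open set, hence residual. In
particular every free arc contains a point whose trajectory converges to $p$.

(i) Otherwise there are continua $K_j$ with $\diam K_j\geq\delta$, and times
$n_j\to+\infty$, such that $f^{n_j}(K_j)\cap N=\emptyset$. Infinitely many
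$K_j$ contain a common free arc, hence a common point of $[p]$. This is absurd.

(ii) Let $N$ be a closed neighbourhood of $p$. The closed sets
$\bigcap_{n\geq l}f^{-n}(N)$, $l\geq0$, cover $[p]$, so one of them contains a
free arc $I$. By \eqref{eq:overlap} there are $n\geq l$ and $k\geq1$ with
$f^n(I)\cap f^{n+k}(I)\neq\emptyset$. Each of the sets
$\bigcup_{j\geq0}f^{n+i+jk}(I)$, $0\leq i<k$, is connected and has $p$ in its
closure. So $Z=\overline{\bigcup_{j\geq n}f^j(I)}$ is an invariant continuum
with $p\in Z\subset N$. As $I$ contains a Li-Yorke pair, it contains a point
whose $\omega$-limit set is infinite, and this set lies in $Z$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Every non singular point of an infinite $\omega$-limit set is isolated in this
set.
\end{lemma}

\begin{proof}
Suppose that $\omega(x)$ accumulates at a non singular point. Then there is a
free arc $I$, with $p\notin I$, whose interior contains three points
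$z_1<z_2<z_3$ of $\omega(x)$. The points $f^n(x)$ are distinct. So we can
choose four disjoint subarcs of $I$, two on the left of $z_2$ and two on the
right, each containing a point of the orbit of $x$.

Let $K$ be one of them. By Lemma~\ref{lem:p}(i) there is $n\geq1$ such that
$f^n(K)$ contains a point outside $I$ and a point of $I$ lying between the left
arcs and the right arcs. Then $f^n(K)$ contains both left arcs or both right
arcs. Say that $K$ \emph{covers the left} or \emph{covers the right}
accordingly. If both right arcs cover the right, Lemma~\ref{lem:horseshoe}
applies to them. Otherwise some right arc covers the left. Then each left arc
covers the left, either directly or through this right arc, and
Lemma~\ref{lem:horseshoe} applies to the left arcs. In both cases $h(f)>0$, a
contradiction.
\end{proof}

Let $W$ and $T$ be given by Lemma~\ref{lem:star} for the point $p$, and fix
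$Z\subset W$ as in Lemma~\ref{lem:p}(ii).

\begin{lemma}\label{lem:notinS}
No infinite $\omega$-limit set is contained in $Z\cap S$.
\end{lemma}

\begin{proof}
Suppose that $Q\subset Z\cap S$ is an infinite $\omega$-limit set. If $Q$
contains an infinite minimal set, we replace $Q$ by this set. So either $Q$ is
minimal, or all its minimal subsets are periodic orbits.

The set $P=Q\cup\{p\}$ is compact, invariant and totally disconnected. Let
$T_P\subset T$ be the union of the arcs $[p,a]$, $a\in P$. We call \emph{gaps}
the components of $T_P\setminus P$. They are open arcs with endpoints in $P$.
For a gap $\gamma=(u,v)$, a \emph{$\gamma$-arc} is any arc in $Z$ with endpoints
$u,v$; it need not lie in $T$. Let $R_\gamma$ be the closure of the union of
all $\gamma$-arcs. By Lemmas \ref{lem:star} and \ref{lem:free}(i),
\begin{equation}\label{eq:cross}
\text{a continuum in $Z$ that contains $a,b\in P$ contains a $\gamma$-arc for
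each gap $\gamma\subset[a,b]$.}
\end{equation}
In particular $\gamma$-arcs exist. We claim that
\begin{equation}\label{eq:regions}
R_\gamma\cap P=\{u,v\},\qquad\text{and}\qquad
R_\gamma\cap R_{\gamma'}\subset P\quad\text{if }\gamma'\neq\gamma .
\end{equation}
Let $c\in P\setminus\{u,v\}$. Exchanging $u$ and $v$ if necessary, $v\in[u,c]$.
By Lemma~\ref{lem:star}, no continuum in $W\setminus\{v\}$ contains both $u$
and $c$. If $c$ belonged to $R_\gamma$, a small continuum neighbourhood of $c$
and a piece of a $\gamma$-arc would form such a continuum. This proves the first
assertion. Now let $y\in (R_\gamma\cap R_{\gamma'})\setminus P$, and take for
$c$ an endpoint of $\gamma'$ other than $u,v$. A continuum neighbourhood
$N\subset W\setminus P$ of $y$ meets a $\gamma$-arc and a $\gamma'$-arc. Adding
to $N$ a piece of the first arc that reaches $u$, and a piece of the second one
that reaches $c$, we get the same contradiction.

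\medskip\noindent
Case 1. $Q$ is minimal. Then $p\notin Q$. Some arm of $T$ contains infinitely
many points of $Q$, hence infinitely many gaps. On this arm choose two gaps
$\gamma_0,\gamma_1$ whose closures are disjoint and miss $p$, and a point
$a\in Q$ beyond both closures. By \eqref{eq:regions},
$R_{\gamma_0}\cap R_{\gamma_1}=\emptyset$. Let $N\subset W$ be a continuum
neighbourhood of $p$ that misses the four endpoints of these gaps.

Let $u_i$ be an endpoint of $\gamma_i$. By minimality and
Lemma~\ref{lem:p}(i), there is $n_i\geq1$ such that $f^{n_i}(u_i)$ lies on the
same arm beyond both gaps, and $f^{n_i}(K)$ meets $N$ for every $\gamma_i$-arc
$K$. The continuum $f^{n_i}(K)\cup N$ contains the four endpoints by
Lemma~\ref{lem:star}. So $f^{n_i}(K)$ contains them, and it contains a
$\gamma_0$-arc and a $\gamma_1$-arc. Lemma~\ref{lem:horseshoe} gives $h(f)>0$,
a contradiction.

\medskip\noindent
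Case 2. All minimal subsets of $Q$ are periodic orbits. Let us check that some
point of $Q$ is not periodic. Otherwise $f|_Q$ is a homeomorphism and, by
Baire's theorem, some $f^n$ is the identity on a non empty open subset $U$ of
$Q$. For every non empty clopen set $U'\subset U$, the set
$\bigcup_{i<n}f^i(U')$ is clopen and invariant, so it equals $Q$. Letting $U'$
shrink to a point, we find that $Q$ is finite, which is false.

Define a continuous map $g\colon T_P\to T_P$ as follows. On $P$ it equals $f$.
It maps each closed gap $[u,v]$ homeomorphically onto $[f(u),f(v)]$, or to a
point if $f(u)=f(v)$. A non periodic point of $Q$ is chain recurrent for $g$,
and its $\omega$-limit set contains a periodic point. So $h(g)>0$ by
Theorem~\ref{theo:LiYe}. We are going to deduce that $h(f)>0$.

Write $\gamma\to\gamma'$ if $\gamma'\subset g(\gamma)$. This holds as soon as
$g(\gamma)$ meets $\gamma'$. Let $\mu$ be an ergodic measure of positive entropy
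for $g$. Since $h(g|_P)=h(f|_P)=0$, we have $\mu(P)=0$. Choose a gap $\gamma$
with $\mu(\gamma)>0$. Almost every point of $\gamma$ stays in the gaps and
returns to $\gamma$ infinitely often. Suppose that there is only one first
return loop $\gamma\to\dots\to\gamma$, and let $n$ be its length. Then almost
every point of $\gamma$ follows this loop forever. The points that do so form a
$g^n$-invariant interval on which $g^n$ is monotone, and $\mu$ has zero entropy.
Hence there are two first return loops. Concatenating them in both orders, we
get two distinct loops $w_0,w_1$ at $\gamma$ of the same length $l$.

For a loop $w=(\gamma_0\to\dots\to\gamma_n)$ at $\gamma$, put
$$
A(w)=\{y\in Z\mid f^i(y)\in R_{\gamma_i}\text{ for }0\leq i\leq n\}.
$$
By \eqref{eq:cross} and induction, $f^n(K\cap A(w))$ contains a $\gamma$-arc
for every $\gamma$-arc $K$.

An endpoint $u$ of $\gamma$ belongs to $A(w)$ for at most one loop $w$ of a
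given length. Indeed, if $u\in A(w)$ then $f^i(u)$ is an endpoint of $\gamma_i$
for all $i$, by \eqref{eq:regions}. So $f^{i+1}(u)$ is an end of the arc
$g(\gamma_i)$, and $\gamma_{i+1}$ is the only gap in this arc that is adjacent
to this end. Among the four loops $w_iw_j$ there is thus a loop $w$ such that
$A(w)$ contains no endpoint of $\gamma$.

The closed sets $A(w_0w)$ and $A(w_1w)$ are disjoint. Indeed, by
\eqref{eq:regions} a common point $y$ would enter $P$ before time $l$. Then
$f^l(y)$ would be an endpoint of $\gamma$ lying in $A(w)$. We can therefore
apply Lemma~\ref{lem:horseshoe} to the families
$\CK_i=\{K\cap A(w_iw)\mid K\text{ is a $\gamma$-arc}\}$, with $n_0=n_1=3l$. We
get $h(f)>0$, a contradiction.
\end{proof}

The last step of the proof starts from an infinite $\omega$-limit set with a
periodic point and an isolated point. Ruette and Snoha \cite{RS} showed that
such a set always yields an infinite scrambled set. Here a free arc at the
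isolated point gives a Cantor set.

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(ii)} in
Theorem~\ref{theo:main}]
Let $\Omega=\omega(x)\subset Z$ be infinite, and write $x_n=f^n(x)$. An
infinite minimal subset of $\Omega$ would have no isolated point. It would lie
in $S$ by Lemma~\ref{lem:isolated}, contrary to Lemma~\ref{lem:notinS}. So
$\Omega$ contains a periodic point $c$, say of period $r$. By the same two
lemmas, $\Omega$ contains a non singular point $z$, and $z$ is isolated in
$\Omega$. Thus $z$ is not periodic, and there is $\delta>0$ such that
$d(z,f^s(z))\geq\delta$ for all $s\geq1$.

Let $E$ be the set of points $y$ for which there is $\sigma(y)\in r\IZ$ with
$f^n(y)=x_{n+\sigma(y)}$ for all large $n$. The integer $\sigma(y)$ is unique,
and $x\in E$. Let $y,y'\in E$ with $s=\sigma(y')-\sigma(y)>0$. When $f^n(y)$
tends to $c$ along a subsequence, $f^n(y')$ tends to $f^s(c)=c$. When $f^n(y)$
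tends to $z$, $f^n(y')$ tends to $f^s(z)$. Hence
\begin{equation}\label{eq:deltaLY}
\liminf_{n\to+\infty}d(f^n(y),f^n(y'))=0\quad\text{and}\quad
\limsup_{n\to+\infty}d(f^n(y),f^n(y'))\geq\delta .
\end{equation}

We claim that every neighbourhood of a point $y\in E$ contains a point
$y'\in E$ with $\sigma(y')\neq\sigma(y)$. Since $z$ is non singular and
$z\neq p$, there are a free arc $I$ that ends at $z$ and misses $p$, and
increasing times $n_j$, all congruent modulo $r$, such that $x_{n_j}$ converges
monotonically to $z$ in $I$. Let $K$ be a small arc containing $y$. For large
$j$ and $n=n_j-\sigma(y)$, the continuum $f^n(K)$ contains $x_{n_j}$. By
Lemma~\ref{lem:p}(i) it also contains a point outside $I$. So it contains
$x_{n_i}$ for $i=j-1$ or $i=j+1$. A point $y'\in K$ with $f^n(y')=x_{n_i}$
belongs to $E$, and $\sigma(y')=\sigma(y)+n_i-n_j$. This proves the claim.

Consequently $\overline E$ has no isolated point, and the $G_\delta$-set
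defined by \eqref{eq:deltaLY} is dense in $\overline E\times\overline E$. By
Theorem~\ref{theo:Myc}, $f$ has a scrambled Cantor set. This contradiction ends
the proof.
\end{proof}

\section{Densely chaotic maps with countable scrambled sets}\label{sec:negative}

The next theorem completes the proof of Theorem~\ref{theo:main}.

\begin{theorem}\label{theo:negative}
Let $X$ be a Peano continuum that does not satisfy condition {\rm(iii)} of
Theorem~\ref{theo:main}. There is a densely chaotic map $f\colon X\to X$ all of
whose scrambled sets are countable.
\end{theorem}

The map will be an extension of a countable Markov map of a dendrite
$Y\subset X$. Let $F\subset Y$ be a closed set such that the components of
$Y\setminus F$ are open arcs with dense union. We call them \emph{edges}, and
identify each of them with $(0,1)$. A \emph{sweep} of a subdendrite $\Phi$ is a
continuous surjection $[0,1]\to\Phi$ for which there are disjoint open
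intervals with dense union, the \emph{laps}, each of which is mapped affinely
onto an edge. If $\Phi$ has a sweep, it contains every edge that it meets.

\begin{lemma}\label{lem:Markov}
Let $g\colon F\to F$ be a continuous map with a fixed point $p$, all of whose
trajectories converge. Suppose that to each edge $e=(a,b)$ is assigned a
subdendrite $\Phi(e)$ with a sweep from $g(a)$ to $g(b)$. Write $e\to e'$ if
$e'\subset\Phi(e)$. Assume that:
\begin{itemize}
\item[(a)] the family $(\Phi(e))_e$ is null,
\item[(b)] $\diam e_n\to0$ along every infinite path $e_0\to e_1\to\cdots$, and
all but countably many of these paths converge to a point,
\item[(c)] from each edge there start a finite path to an edge $e$ with
$p\in\Phi(e)$, and an infinite path that accumulates at $p$ without converging.
\end{itemize}
Then $X$ carries a densely chaotic map all of whose scrambled sets are
countable.
\end{lemma}

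\begin{proof}
Running through each sweep five times, forwards and backwards alternately, we
may assume that all laps have length at most $1/5$. Let $\varphi\colon Y\to Y$
be equal to $g$ on $F$ and to the sweep of $\Phi(e)$ on each edge $e$. It is
continuous because the families $(e)_e$ and $(\Phi(e))_e$ are null.

A trajectory of $\varphi$ either enters $F$ and converges, or follows an
infinite path. Two points that follow the same path are asymptotic. So, by (b),
the points whose trajectories do not converge form countably many asymptotic
classes. Two convergent trajectories never form a Li-Yorke pair. Hence every
scrambled set of $\varphi$ is countable.

Let $J$ be a subarc of an edge. If $J$ contains a lap, $\varphi(J)$ contains an
edge. Otherwise $J$ meets at most two laps, and half of $J$ lies in one of them
up to endpoints. Then $\varphi(J)$ contains a subarc of an edge that is at
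least twice as long as $J$. Therefore some $\varphi^n(J)$ contains an edge.
Recall that $\varphi(\overline e)=\Phi(e)$. By (c) and compactness,
\begin{equation}\label{eq:twopoints}
\begin{array}{l}
\text{$J$ contains a point that is eventually mapped to $p$,}\\
\text{and a point whose trajectory accumulates at $p$ without converging.}
\end{array}
\end{equation}

As $Y$ is an absolute retract, the continuous extensions $f\colon X\to Y$ of
$\varphi$ form a non empty complete metric space. Let $U\subset X\setminus Y$
be non empty, open and connected. The extensions for which $f(U)$ is non
degenerate and meets an edge form an open set. This set is also dense. Indeed,
given $f$, take a closed ball $B\subset U$ whose image lies in a small
subdendrite $N$ of $Y$. Since $N$ is an absolute retract, we can redefine $f$
on $B$, with values in $N$ and with the same boundary values, so that it takes
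two distinct values in an edge. By Baire's theorem, some extension $f$ has this
property for all $U$ in a countable base of $X\setminus Y$.

For this $f$, the image of every non empty open subset of $X$ contains a subarc
of an edge. By \eqref{eq:twopoints}, every such open set contains points of
both kinds, and two points of different kinds form a Li-Yorke pair. So $f$ is
densely chaotic. Finally $f$ maps each of its scrambled sets injectively to a
scrambled set of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:negative}]
We build the data of Lemma~\ref{lem:Markov} in two cases.

\medskip\noindent
Case 1. Some dendrite $D\subset X$ has infinitely many endpoints in $S$.

Let $p$ be an accumulation point of these endpoints. Choose distinct singular
endpoints $q_{k,j}\neq p$ of $D$, for $k\geq1$ and $j\in\IZ$, such that the arc
$[p,q_{k,j}]$ of $D$ lies in $B_{k,j}=B(p,1/(k+|j|))$. Let $Y_0$ be the union
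of these arcs. Choose $c_{k,j}\in(p,q_{k,j})$ such that $[c_{k,j},q_{k,j}]$
misses all the other arcs.

No tree is a neighbourhood of $q_{k,j}$. So we can run the growing procedure at
$q_{k,j}$, starting from $[p,q_{k,j}]$. Let $D_{k,j}$ be the union of
$[c_{k,j},q_{k,j}]$ and of the new arcs, and let $t_{k,j,m}$, $m\geq1$, be the
new endpoints. With small enough new arcs, the dendrites $D_{k,j}$ are pairwise
disjoint, $D_{k,j}\subset B_{k,j}$, $D_{k,j}\cap Y_0=[c_{k,j},q_{k,j}]$, and
$c_{k,j}$ is an endpoint of $D_{k,j}$. Then $Y=Y_0\cup\bigcup D_{k,j}$ is a
dendrite.

Let $F$ consist of $p$, the endpoints and branch points of $Y$, the points
$c_{k,j}$ and $q_{k,j}$, and a sequence in each $(c_{k,j},q_{k,j})$ converging
to $q_{k,j}$. This set is closed, and it accumulates only at $p$ and at the
points $q_{k,j}$. Put $g=q_{k,j+1}$ on $F\cap D_{k,j}\setminus\{c_{k,j}\}$, and
$g=p$ on the rest of $F$. The map $g$ is continuous and all its trajectories
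converge to $p$.

We need some names for the edges. Let
$v^1_{k,j}=c_{k,j},v^2_{k,j},\ldots$ be the successive points of $F$ in
$[c_{k,j},q_{k,j})$, and put $v^0_{k,j}=p$. Give each edge $e\subset D_{k,j}$ a
\emph{rank} $r(e)\geq0$, in such a way that $(v^i_{k,j},v^{i+1}_{k,j})$ has
rank $i-1$ for $i\geq 1$, and only finitely many edges of $D_{k,j}$ have a given
rank. The edges in $D_{k,j}$ have \emph{level} $k$. The remaining edges are the
\emph{core} edges. The level of a core edge is the greatest $k\geq 0$ such that
it lies in $B(p,1/k)$, with the convention $B(p,1/0)=X$. Each level contains
finitely many core edges.

For $m\geq\max(1,|j|)$, let $e_{k,j,m}$ be the edge that ends at $t_{k,j,m}$.
The \emph{$k$-th chain} is the sequence of these edges, for fixed $k$, in the
order
$$
e_{k,-1,1},\ e_{k,0,1},\ e_{k,1,1},\ e_{k,-2,2},\ \ldots,\ e_{k,2,2},\
e_{k,-3,3},\ \ldots
$$
Define $\Phi$ as follows.
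\begin{itemize}
\item If $e$ is a core edge of level $k$, then $\Phi(e)=[p,t_{k+1,-1,1}]$.
\item If $e\subset D_{k,j}$ is not in the chain, then
$\Phi(e)=[v^{r(e)}_{k,j+1},q_{k,j+1}]$.
\item If $e\subset D_{k,j}$ is in the chain, then
$\Phi(e)=[v^{r(e)}_{k,j+1},q_{k,j+1}]\cup[q_{k,j+1},t]$, where $t$ is the
endpoint of $Y$ at which the next edge of the chain ends.
\end{itemize}
Each $\Phi(e)$ contains the $g$-images of the ends of $e$. It is a union of at
most two arcs with ends in the countable set $F$, so the required sweep is
obtained by running along arcs.

Let us check (a). For core edges, $\diam\Phi(e)$ tends to $0$ as the level
grows. For fixed $(k,j)$, the sets $\Phi(e)$ with $e\subset D_{k,j}$ converge
to $q_{k,j+1}$. They all lie in $B(p,1/(k+|j|-1))$. So (a) holds.

Along a path the level never decreases, and it increases after each core edge.
If it tends to infinity, the path converges to $p$. Otherwise the path has a
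tail of constant level $k$ with no core edge. In this tail each step goes from
some $D_{k,j}$ to $D_{k,j+1}$, except possibly the steps that start from an
edge $e_{k,m,m}$. If such edges occur finitely often, the path converges to
$p$. Suppose that they occur infinitely often. An arc that contains a chain
edge ends at the corresponding endpoint of $Y$. So, within the tail, a chain
edge can be reached only from its predecessor in the chain. The path therefore
ends with a tail of the $k$-th chain. There are countably many such paths, and
(b) follows.

An edge of rank $r\geq1$ leads to an edge of rank $r-1$, and an edge of rank
$0$ leads to a core edge. If $e$ is a core edge, then $p\in\Phi(e)$ and $e$
leads to the first edge of a chain. The $k$-th chain accumulates at both $p$
and $q_{k,0}$. This gives (c).

\medskip\noindent
Case 2. There is no such dendrite, and $S$ contains a non degenerate continuum.

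By Lemma~\ref{lem:star}, a small non degenerate subcontinuum of $S$ lies in a
star. So $S$ contains an arc $J$, which we identify with $[0,1]$. Let $p=0$. A
\emph{tooth} is an arc that meets $J$ only at one of its ends, its \emph{foot}.
The arc $J$ has empty interior in $X$ because its points are singular. Hence
every subinterval of $J$ contains the foot of an arbitrarily small tooth that
misses finitely many given teeth.

We choose pairwise disjoint teeth in generations $n=1,2,\ldots$. Generation $n$
consists of the following $2n$ teeth, all of diameter less than $1/n$:
\begin{itemize}
\item $n$ \emph{ordinary} teeth, one with its foot in each interval
$(\frac{i-1}{n},\frac in)$, $1\leq i\leq n$,
\item for $1\leq k\leq n$, a tooth $s_{k,n}$ with foot $b_{k,n}\in(0,1/k)$.
\end{itemize}
We take $b_{k,k}$ smaller than the feet of all ordinary teeth of generation
$k-1$, and $|b_{k,n+1}-b_{k,n}|<1/n$. As $\sum 1/n=+\infty$, we can also arrange
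that $\liminf_n b_{k,n}=0$ and $\limsup_n b_{k,n}=1/k$. The sequence
$(s_{k,n})_{n\geq k}$ is the \emph{$k$-th chain}. (Trajectories that drift along
the teeth of a comb are also used in \cite{Drw}.)

Let $Y$ be the union of $J$ and of the teeth, and let $F$ consist of $J$ and
of the tips of the teeth. The edges are the teeth without their ends, and we use
the same names for both. Let $g$ be the identity on $J$, and let it send each
tip to the corresponding foot.

Let $e$ be a tooth of generation $n$ with foot $b$. If $e$ is ordinary, put
$I(e)=[b-3/n,b]\cap J$. If $e=s_{k,n}$, let $I(e)$ be the closed interval
between $b_{k,n}$ and $b_{k,n+1}$. Define $\Phi(e)$ as the union of $I(e)$, of
all ordinary teeth of generation greater than $n$ with foot in $I(e)$, and of
\begin{itemize}
\item the tooth $s_{k,n+1}$, if $e=s_{k,n}$,
\item the tooth $s_{n+1,n+1}$, if $e$ is ordinary and $0\in I(e)$.
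\end{itemize}
The feet of the teeth of $\Phi(e)$ are dense in $I(e)$. Take a monotone
surjection $[0,1]\to I(e)$ for which the preimages of these feet are non
degenerate intervals with dense union. On each of these intervals, go up and
down the corresponding tooth. This is a sweep of $\Phi(e)$. Following it from
the end $b$ of $I(e)$, and then backwards, gives a sweep from $b$ to $b$.
Condition (a) is clear.

The generation increases along a path, so the diameters tend to $0$. A step
from an ordinary tooth does not increase the foot, and a step from the $k$-th
chain ends at a foot smaller than $1/k$. The $k$-th chain can be entered only at
generation $k$. So a path enters each chain at most once, and in increasing
order. If it enters infinitely many chains, it converges to $0$. If it ends with
ordinary teeth, the feet are eventually non increasing and the path converges.
The remaining paths end with a tail of a chain, and there are countably many of
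them. This proves (b).

Every tooth leads to an ordinary one. An ordinary tooth of generation $n$ with
foot $b>3/n$ leads to an ordinary tooth of generation $n+1$ with foot in
$[b-3/n,b-1/n]$. Since $\sum 1/n=+\infty$, we reach in finitely many steps an
ordinary tooth $e$ with $0\in I(e)$. Then $p\in\Phi(e)$, and $e$ leads to a
chain, which accumulates at $p$ without converging. This proves (c).
\end{proof}

\begin{corollary}\label{cor:dendrite}
Dense chaos implies Li-Yorke chaos on a dendrite $X$ if and only if $S(X)$ is
totally disconnected and contained in a tree $T\subset X$.
\end{corollary}

\begin{proof}
Suppose that $S$ lies in a tree $T$, and let $D$ be a subdendrite. The set
$D\cap T$ is a tree or has at most one point, so only finitely many endpoints of
$D$ lie in $T$. Conversely, if $S$ has more than one point, all the endpoints of
the smallest subdendrite containing $S$ belong to $S$. Under condition (iii) of
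Theorem~\ref{theo:main}, this subdendrite is a tree. It remains to apply that
theorem.
\end{proof}

\begin{example}\label{ex:spaces}
Dense chaos implies Li-Yorke chaos on every Peano continuum with finitely many
singular points, such as the Hawaiian earring or the \emph{infinite star} (a
null sequence of arcs joined at one end). The implication fails on the Gehman
dendrite, on the Riemann dendrite, on the Sierpi\'nski gasket, and on every
Peano continuum of dimension at least $2$.

Now take a null sequence of infinite stars. Glue their centres to the points
$1/n$ of $[0,1]$ to get a dendrite $X_1$. To get a dendrite $X_2$, first attach
a null sequence of teeth at the points $1/n$, and glue the centres to the tips
of the teeth. Both $S(X_1)$ and $S(X_2)$ are convergent sequences together with
their limits. By Corollary~\ref{cor:dendrite}, dense chaos implies Li-Yorke
chaos on $X_1$ but not on $X_2$.
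\end{example}

\section{Smooth examples}\label{sec:smooth}

The maps of Section~\ref{sec:negative} take their values in a dendrite, so in
general they are not onto. On manifolds one can do much better.

\begin{theorem}\label{theo:smooth}
Let $M$ be a compact connected $C^\infty$ manifold of dimension $m\geq2$, with
or without boundary. There is a $C^\infty$ flow on $M$ whose time-one map $f$
is densely chaotic and has no scrambled set with three points.
\end{theorem}

\begin{proof}
Choose a Morse function on $M$ with only one local minimum, which is constant
and maximal on $\partial M$ and has no critical point there (see
\cite[Theorem~8.1]{Mil}). Let $V_0$ be its negative gradient, multiplied by a
non negative smooth function that vanishes exactly on $\partial M$. Every orbit
of $V_0$ converges to a zero of $V_0$. The basin of the minimum is open. It is
dense, because its complement consists of $\partial M$ and of finitely many
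stable manifolds of positive codimension. With suitable choices, there is a
chart in which the minimum is $0$ and $V_0(x)=-x$ near the ball
$B=\{|x|\leq2\}$. We shall change $V_0$ inside $B$.

Let $\Sigma$ be the unit sphere of $\IR^m$ and let $(\theta_k)_{k\geq1}$ be a
dense sequence of distinct points of $\Sigma$. Put $R(\theta_k)=1/k$, and $R=0$
elsewhere on $\Sigma$. Let $A_k$ be the segment from $0$ to $a_k=\theta_k/k$.
The set $K=\bigcup_kA_k$ is compact and nowhere dense. The function $R$ is upper
semicontinuous, so it is the pointwise limit of a strictly decreasing sequence
of smooth functions. By interpolation we get a smooth function $\rho$ on
$[0,+\infty)\times\Sigma$ such that
$$
\frac{\partial\rho}{\partial t}<0,\qquad
\lim_{t\to+\infty}\rho(t,\theta)=R(\theta),\qquad
\rho(t,\theta)=2e^{-t}\ \text{ for $t$ close to }0 .
$$

Let $(k_n)$ be a sequence that takes every positive integer value infinitely
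often. Let $U_n\subset\Sigma$ be an open ball around $\theta_{k_n}$, of
diameter less than $1/n$, that contains no other $\theta_j$ with $j\leq n$.
Choose $\xi_n\in U_n$ with $R(\xi_n)=0$. Then choose times $t_n\geq 2$ with
$t_{n+1}>t_n+2$ and $\rho(t_n,\xi_n)<1/n$. Let $(\psi_t)_{t\geq0}$ be a smooth
family of diffeomorphisms of $\Sigma$ such that
\begin{itemize}
\item $\psi_t$ is the identity when $t$ is outside the intervals
$(t_n-1,t_n+1)$,
\item $\psi_t$ is supported in $U_n$ when $t\in(t_n-1,t_n+1)$, and
$\psi_{t_n}(\theta_{k_n})=\xi_n$.
\end{itemize}
Then $\psi_t$ tends uniformly to the identity. The map
$$
H(t,\theta)=\rho(t,\psi_t(\theta))\,\psi_t(\theta)
$$
is a diffeomorphism from $[0,+\infty)\times\Sigma$ onto $B\setminus K$.

We study the curves $t\mapsto H(t,\theta)$. As $\rho$ decreases in $t$, we have
$\limsup_t\rho(t,\psi_t(\theta))\leq\rho(s,\theta)$ for all $s$. So this upper
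limit is at most $R(\theta)$. If $R(\theta)=0$, the curve converges to $0$. If
$\theta=\theta_k$, all its limit points lie in $A_k$. They include $0$, along
the times $t_n$ with $k_n=k$, and $a_k$, along the times at which $\psi_t$ fixes
$\theta_k$. Let $j\neq k$. For every large $t$, $\psi_t$ fixes $\theta_j$ or
$\theta_k$, so $H(t,\theta_j)$ is close to $a_j$ or $H(t,\theta_k)$ is close to
$a_k$. Since $a_j\notin A_k$ and $a_k\notin A_j$,
\begin{equation}\label{eq:distal}
\liminf_{t\to+\infty}|H(t,\theta_j)-H(t,\theta_k)|>0 .
\end{equation}

Let $(\chi_n)_{n\geq0}$ be a locally finite smooth partition of unity on
$[0,+\infty)$ with compact supports, such that $\chi_0=1$ near $0$ and
$\chi_n=0$ near $0$ for $n\geq1$. For $n\geq1$ the vector field
$H_*(\chi_n\partial_t)$, extended by zero, is smooth on $M$. Take $c_0=1$ and
positive numbers $c_n\to0$ so small that
$\sum_{n\geq1}c_nH_*(\chi_n\partial_t)$ converges in the $C^\infty$ topology.
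Put $u=\sum_{n\geq0}c_n\chi_n$ and
$$
V=H_*(u(t)\partial_t)\ \text{ on }B\setminus K,\qquad V=0\ \text{ on }K,\qquad
V=V_0\ \text{ outside }B.
$$
Near $\partial B$ one has $V(x)=-x$, so $V$ is a $C^\infty$ vector field. Let
$f$ be its time-one map.

In $B\setminus K$ the orbits of $V$ are the curves $H(\cdot,\theta)$. The
coordinate $t$ obeys $\dot t=u(t)$, independently of $\theta$, and tends to
$+\infty$ with speed tending to $0$. Hence the trajectory of a point under $f$
has the same limit points as its curve. Moreover two points of the same curve
are asymptotic, because $V$ vanishes on $K$.

Let $\Gamma_k$ be the full orbit of $y_k=H(0,\theta_k)$ under the flow. If
$x\notin\bigcup_k\Gamma_k$, then $f^n(x)$ converges, and two such points are not
a Li-Yorke pair. Every point of $\Gamma_k$ is asymptotic to $y_k$. For
$j\neq k$ the pair $(y_j,y_k)$ is not proximal, by \eqref{eq:distal}. So two
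points of $\bigcup_k\Gamma_k$ are not a Li-Yorke pair either. Therefore no
scrambled set has three points.

The orbits that cross $\partial B$ fill the basin of $0$ for $V_0$, minus $K$.
This is a dense open set, which the flow identifies with $\IR\times\Sigma$. Thus
$\bigcup_k\Gamma_k$ is dense in $M$, and so is the set of points whose
trajectories converge to $0$. A point of the first set and a point of the second
one always form a Li-Yorke pair. Hence $f$ is densely chaotic.
\end{proof}

These diffeomorphisms have wandering points. This cannot be avoided, so no
counterexample preserves a volume. For transitive maps, the next proposition
follows from the work of Huang and Ye \cite{HY} on asymptotic pairs.

\begin{proposition}
Let $f$ be a densely chaotic map of a compact metric space $X$, and suppose
that every point is non wandering. Then $f$ is generically chaotic, hence
Li-Yorke chaotic.
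\end{proposition}

\begin{proof}
Dense chaos implies that $X$ has no isolated point and that proximal pairs are
residual. Suppose that the asymptotic pairs are not meagre. By the
Kuratowski-Ulam theorem, the points asymptotic to some $x$ are residual in a non
empty open set $U$. Let $\eps>0$. By Baire's theorem there are $N$ and a non
empty open set $U'\subset U$ such that $d(f^n(y),f^n(x))\leq\eps$ for all
$y\in U'$ and $n\geq N$. There are arbitrarily large $k$ for which some
$y\in U'$ has $f^k(y)\in U'$. For such $k$ we get
$d(f^{n+k}(x),f^n(x))\leq2\eps$ for all $n\geq N$. So a sequence of iterates
$f^{k_j}$, with $k_j\to+\infty$, converges uniformly to the identity on
$\omega(x)$. In particular no two distinct points of $\omega(x)$ are asymptotic.

On the other hand, recurrent points are residual in $X$. So $U$ contains two
distinct recurrent points that are asymptotic to $x$. They belong to
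$\omega(x)$, which is a contradiction.
\end{proof}

\end{document}
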